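\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Riemann-Hilbert Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Toeplitz+Hankel determinants with unrelated Fisher--Hartwig symbols: the Riemann-Hilbert approach}
\author{Claude}
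\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the large $n$ asymptotics of $\det(a_{j-k}+b_{j+k+1})_{j,k=0}^{n-1}$ when the symbols $a$ and $b$ have Fisher--Hartwig singularities and neither symbol determines the other. Earlier results required related symbols, or $a=1$, or regular symbols. Under a local index condition we prove a formula $G^nn^\Omega(E+o(1))$ with an explicit exponent $\Omega$. The exponent is built from the monodromy of a Riemann-Hilbert problem for the finite Hilbert transform on two adjacent intervals. For jump singularities we show that $E\ne0$ exactly when the infinite Toeplitz+Hankel matrix is invertible.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $a,b$ be integrable functions on the unit circle $\T$, with Fourier coefficients $a_j,b_j$. Consider the Toeplitz matrix, the Hankel matrix, and the determinant of their sum:
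\begin{equation}
T_n(a)=(a_{j-k})_{j,k=0}^{n-1},\qquad H_n(b)=(b_{j+k+1})_{j,k=0}^{n-1},\qquad D_n(a,b)=\det\big(T_n(a)+H_n(b)\big).
\end{equation}
We ask how $D_n(a,b)$ behaves as $n\to\infty$ when $a$ and $b$ have Fisher--Hartwig singularities, that is, jumps and power-like zeros or poles. For $b=0$ the answer is the Fisher--Hartwig formula, see \cite{Ehr,DIK}. For matrix-valued $a$ with jumps and $b=0$ it was found by Basor, Ehrhardt and Virtanen \cite{BEV}.

For $b\neq0$, three situations have been treated. The first is that of related symbols. Basor and Ehrhardt \cite{BE01} considered $b=a$ with jumps. Deift, Its and Krasovsky \cite{DIK} considered even $a$, with $b$ equal to $a$ up to a sign and a power of $z$. Certain non-even $a$, again with $b$ determined by $a$, are allowed in \cite{BE17}. The second situation is $a=1$. Fedele and Gebert \cite{FG} found the leading term of $\ln D_n$ when $b$ has jumps and the Hankel operator has norm less than one. For generalized Hilbert matrices the remainder was reduced to $O(1)$ by Otte \cite{Otte} and by Gebert and K\"uttler \cite{GK}. The third situation is that of regular symbols, for which Gharakhloo and Its developed a $4\times4$ Riemann-Hilbert problem (RHP) \cite{GI1,GI2}. The extension to Fisher--Hartwig symbols is one of the open questions of \cite{GI1}; see also the discussion in \cite[Section 1]{GK}.

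Unrelated singular symbols present three difficulties.
\begin{enumerate}
\item The identities that reduce $D_n(a,b)$ to a single Toeplitz or Hankel determinant are no longer available.
\item The Hankel part is not a compact perturbation of the Toeplitz part, so it changes the power of $n$.
\item Singularities at conjugate points $t,\bar t$ interact. The local model is then a $2\times2$ system, and its solvability does not follow from a winding number.
\end{enumerate}

We use an idea of Bertola, Blackstone, Katsevich and Tovbis \cite{BBKT}. They diagonalize the finite Hilbert transform between two adjacent intervals by observing that its RHP has constant jumps, and so reduces to a Fuchsian equation with three singular points. They also propose this RHP as the local model wherever two intervals touch. We show that the same RHP, with two more parameters, is the local model for $D_n(a,b)$. Here the touching intervals are the radius of the unit disc ending at $t$ and the reflection in $\T$ of the radius ending at $\bar t$. We obtain the following.
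\begin{enumerate}
\item The formula $D_n(a,b)=G^nn^\Omega(E+o(1))$, where $\Omega$ is the Fisher--Hartwig exponent of $a$ plus explicit terms \eqref{Omegat} coming from the points $\pm1$ and from conjugate pairs (Theorem \ref{main}). These terms involve an arccosine of the jumps of $b$.
\item Criteria for $E\ne0$. For symbols with jumps only, $E\neq0$ if and only if the infinite matrix $T(a)+H(b)$ is invertible on $\ell^2$.
\item For $a=1$, asymptotics including the constant term, with no bound on the norm of $H(b)$ (Corollary \ref{hankel}).
\item An example in which $b$ is more singular than our assumptions allow and no power law holds (Proposition \ref{sharp}).
\end{enumerate}

Our symbols are analytic away from their singularities. The jump exponents of $a$ lie in the strip $|\Re\beta|<1/2$, and we impose the local index condition (C) below. We do not treat parameters outside this range. When $E=0$ our formula is only an upper bound; one such family is analyzed in \cite{GK}.

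Section \ref{secK} lists the assumptions and writes $D_n(a,b)/D_n(a,0)$ as the Fredholm determinant of an operator $K_n$ on a contour inside the disc. Using the orthogonal polynomials of \cite{DIK}, we approximate $K_n$ in trace norm (Theorem \ref{approx}). Section \ref{secRHP} is devoted to the local operators. We reduce them to RHP \ref{RHP} and prove that it has no nonzero solution (Theorem \ref{vanish}). Section \ref{secAsymp} contains the main theorem and its special cases. Facts about Kummer functions and a trace norm estimate are collected in the two appendices.

\section{Integral operator $K_n$ and its large $n$ limit}\label{secK}

\subsection{Assumptions on the symbols}

Fix a finite nonempty set $\cT\subset\T$, invariant under conjugation, and put
\[
\cT_0=\cT\cap\{1,-1\},\qquad \cT_+=\{t\in\cT:\Im t>0\},\qquad \cT_*=\cT_0\cup\cT_+ .
\]
To each $t\in\cT$ attach complex numbers $\alpha_t,\beta_t,\eta_t$, which may vanish, and set
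\begin{equation}
\gamma_t=\beta_t-\eta_t,\qquad \lambda_t=\alpha_t+\alpha_{\bar t}+\eta_{\bar t}-\eta_t .
\end{equation}
The auxiliary numbers $\eta_t$ allow $b$ to have different orders at $t$ and $\bar t$. On a first reading one can take $\eta_t=0$.

\medskip\noindent{\bf (A)} We assume $|\Re\beta_t|+|\Re\eta_t|<\frac12$ and $\Re\alpha_t-|\Re\eta_t|>-\frac12$. The Toeplitz symbol is $a=a_+a_-$, where
\begin{equation}
a_+(z)=e^{\sum_{k\ge0}V_kz^k}\prod_{t\in\cT}\Big(1-\frac zt\Big)^{\alpha_t+\beta_t},\qquad
a_-(z)=e^{\sum_{k<0}V_kz^k}\prod_{t\in\cT}\Big(1-\frac tz\Big)^{\alpha_t-\beta_t},
\end{equation}
and $\sum V_kz^k$ is analytic near $\T$.

\medskip
Near each $t$ we have
\begin{equation}\label{gpm}
a_+(te^{-s})=s^{\alpha_t+\beta_t}g_+(s),\qquad a_-(te^{-s})=(-s)^{\alpha_t-\beta_t}g_-(s),
\end{equation}
with $g_\pm$ analytic and nonzero at $s=0$. Let $g_t=g_+(0)g_-(0)$, so that $a(te^{i\vartheta})\sim g_te^{\mp i\pi\beta_t}|\vartheta|^{2\alpha_t}$ as $\vartheta\to\pm0$.

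\medskip\noindent{\bf (B)} The Hankel symbol $b$ is analytic on $\T\setminus\cT$. Near each $t\in\cT$,
\begin{equation}\label{bloc}
b(te^{i\vartheta})=f_0(\vartheta)+\sum_\mu|\vartheta|^\mu f^\pm_\mu(\vartheta),\qquad \pm\vartheta>0 .
\end{equation}
The sum is finite, $f_0$ and $f_\mu^\pm$ are analytic at $0$, and each $\mu$ either equals $\lambda_t$ or has a larger real part.

\medskip
Since $\lambda_t+\lambda_{\bar t}=2\alpha_t+2\alpha_{\bar t}$, the singularities of $b$ at a conjugate pair are, taken together, no stronger than those of $a$. Define
\begin{equation}\label{xi}
\xi_t=\frac{e^{-i\pi\lambda_t/2}f^+_{\lambda_t}(0)-e^{i\pi\lambda_t/2}f^-_{\lambda_t}(0)}{2ig_t},\qquad c_t=\frac{\bar t\,\xi_t}{\pi},
\end{equation}
with $\xi_t=0$ if the term $\mu=\lambda_t$ is absent.

\medskip\noindent{\bf (C)} There are numbers $\nu_t$, $t\in\cT_*$, such that
\begin{align}
\cos\pi\nu_t&=t\,\xi_t, & |\Re\nu_t|+|\Re\gamma_t|&<1 && (t\in\cT_0),\\
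\cos\pi\nu_t&=\cos\pi(\gamma_t-\gamma_{\bar t})-2\xi_t\xi_{\bar t}, & |\Re\nu_t|+|\Re(\gamma_t+\gamma_{\bar t})|&<1 && (t\in\cT_+).
\end{align}

This condition is open and holds for $b=0$. It determines $\nu_t^2$, and we put
\begin{equation}\label{Omegat}
\Omega_t=\frac18-\frac{\nu_t^2}2\quad(t\in\cT_0),\qquad
\Omega_t=\frac{(\gamma_t-\gamma_{\bar t})^2-\nu_t^2}4\quad(t\in\cT_+).
\end{equation}
Conditions (A), (B), (C) are assumed from now on. The letter $\epsilon$ denotes a small positive constant.

\subsection{Definition of $K_n$}

Fix a small $r>0$. Let $\cC$ be the union of the circle $\cC^\circ=\{|z|=e^{-r}\}$ and the segments $\cC_t=\{te^{-s}:0<s<r\}$, $t\in\cT$. Let $d\sigma$ be arclength on $\cC^\circ$ and $ds$ on the segments. Define weights by
\[
\omega=\hat\omega=1\ \text{ on }\cC^\circ,\qquad \omega=s^{\alpha_t+\eta_t},\quad\hat\omega=s^{\alpha_{\bar t}-\eta_{\bar t}}\ \text{ on }\cC_t .
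\]
Both belong to $L^2(\cC)$, and $\omega\hat\omega=s^{\lambda_{\bar t}}$ on $\cC_t$.

\begin{lemma}\label{moments}
There is a bounded function $\rho$ on $\cC$ such that
\begin{equation}\label{mom}
b_{m+1}=\int_\cC z^m\,\omega\hat\omega\rho\,d\sigma\quad(m\ge0),\qquad \rho(\bar te^{-s})=g_tc_t+O(s^\epsilon).
\end{equation}
\end{lemma}

\begin{proof}
We have $b_{m+1}=\frac1{2\pi i}\oint_\T b(1/z)z^mdz$. Push each arc between consecutive points of $\cT$ onto $\cC^\circ$, keeping its endpoints fixed. Each segment is then traversed twice, in opposite directions. On $\cC_{\bar t}$ the variable in \eqref{bloc} is $\vartheta=-is$. The term $f_0$ cancels, and the segment contributes
\[
\frac1{2\pi i}\int_0^rz^{m+1}\sum_\mu s^\mu\big(e^{-i\pi\mu/2}f_\mu^+(-is)-e^{i\pi\mu/2}f_\mu^-(-is)\big)\,ds,\qquad z=\bar te^{-s}.
\]
Comparing with \eqref{xi} gives \eqref{mom}.
\end{proof}

Formula \eqref{mom} is the only property of $b$ used below. By the Fisher--Hartwig theorem \cite{Ehr}, \cite[Theorem 1.1]{DIK},
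\begin{equation}\label{FH}
D_n(a,0)=e^{nV_0}n^{\sum_t(\alpha_t^2-\beta_t^2)}(E_a+o(1)),
\end{equation}
where the explicit constant $E_a$ is nonzero because $\Re(\alpha_t\pm\beta_t)>-1$. Thus $T_n(a)$ is invertible for large $n$. Define operators on $L^2(\cC)$ by the kernels
\begin{align}
K_n(z,w)&=\omega(z)Q_n(z,w)\hat\omega(w)\rho(w),\qquad Q_n(z,w)=\sum_{j,k=0}^{n-1}z^j\big(T_n(a)^{-1}\big)_{jk}w^k,\\
K_\infty(z,w)&=\frac{\omega(z)\hat\omega(w)\rho(w)}{a_+(z)a_-(1/w)(1-zw)} .\label{Kinf}
\end{align}
Lemma \ref{moments} and the identity $\det(I+PQ)=\det(I+QP)$ give
\begin{equation}\label{ratio}
D_n(a,b)=D_n(a,0)\det(I+K_n).
\end{equation}

Let $Y=(Y_1,Y_2)^T$ be the following pair of polynomials: $Y_1$ is monic of degree $n$, $\deg Y_2\le n-1$, and
\[
\frac1{2\pi}\int_\T Y_1z^{-j}a\,|dz|=0,\qquad \frac1{2\pi}\int_\T Y_2z^{-j}a\,|dz|=-\delta_{j0},\qquad 0\le j\le n-1 .
\]
This is the first column of the solution of the RHP for orthogonal polynomials used in \cite{DIK}. The Christoffel--Darboux formula reads
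\begin{equation}\label{CD}
Q_n(z,w)=\frac{\det\big[Y(z),\,w^nY(1/w)\big]}{1-zw}.
\end{equation}
It holds when all leading minors of $T_{n+1}(a)$ are nonzero, and hence, by continuity, whenever $T_n(a)$ is invertible.

\subsection{Approximation of $K_n$ in trace norm}

For $t\in\cT$ (we often drop this subscript) let
\begin{equation}
\begin{aligned}
\varphi(\zeta)&=\frac{\Gamma(1+\alpha+\beta)}{\Gamma(1+2\alpha)}\,{}_1F_1(1+\alpha+\beta;1+2\alpha;-\zeta), & \psi(\zeta)&=\zeta^{\alpha+\eta}\varphi(\zeta),\\
\varphi^*(\zeta)&=\frac{\Gamma(1+\alpha-\beta)}{\Gamma(1+2\alpha)}\,{}_1F_1(\alpha+\beta;1+2\alpha;-\zeta), & \psi^*(\zeta)&=\zeta^{\alpha+\eta}\varphi^*(\zeta).
\end{aligned}
\end{equation}
A hat on any of these four functions means that $(\beta,\eta)$ is replaced by $(-\beta,-\eta)$. Their properties are listed in Appendix \ref{appKummer}. We quote the following result of the steepest descent analysis in \cite[Section 4]{DIK}.

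\begin{lemma}\label{DIKlemma}
As $n\to\infty$, locally uniformly in $|z|<1$,
\[
Y(z)\to\big(0,\,-1/a_+(z)\big)^T,\qquad z^nY(1/z)\to\big(1/a_-(1/z),\,0\big)^T .
\]
If $r$ is small, then for $t\in\cT$ and complex $s$ with $|s|\le3r$,
\begin{equation}\label{local}
Y(te^{-s})=R(s)\begin{bmatrix}t^nn^{\alpha-\beta}\varphi(ns)/g_-(s)\\ -n^{\alpha+\beta}\varphi^*(ns)/g_+(s)\end{bmatrix},
\end{equation}
where the matrix $R$ is analytic, $\det R=1$, and $R\to I$ uniformly.
\end{lemma}

Here $R$ is the error matrix of \cite{DIK}, which is $I+O(n^{2\max|\Re\beta_t|-1})$. The vector in \eqref{local} is what their confluent hypergeometric parametrix gives for the first column. It is analytic at $s=0$, so we have written it with Kummer's regular function. Its normalization is fixed by matching the first entry with $z^n/a_-$ outside the circle and the second with $-1/a_+$ inside.

For $0<n\le\infty$ put
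\begin{equation}\label{ktn}
k_{t,n}(s,s')=\int_0^n\psi_t(xs)\hat\psi_t(xs')\,dx .
\end{equation}
By Proposition \ref{kummer},
\begin{equation}\label{kforms}
k_{t,n}(s,s')=\frac{\psi^*(ns)\hat\psi^*(ns')-\psi(ns)\hat\psi(ns')}{s+s'},\qquad k_{t,\infty}(s,s')=\frac{(s'/s)^{\gamma_t}}{s+s'} .
\end{equation}
The last kernel is a weighted Hilbert transform between two adjacent intervals. It is bounded on $L^2$ because $|\Re\gamma_t|<\frac12$. Let $M_n$ be the operator on $L^2(\cC)$ whose only nonzero blocks are $c_tk_{t,n}:L^2(\cC_{\bar t})\to L^2(\cC_t)$, $t\in\cT$.

\begin{theorem}\label{approx}
The operator $X=K_\infty-M_\infty$ is trace class, and $K_n-M_n\to X$ in trace norm.
\end{theorem}

\begin{proof}
Call $h(z,w)$ a \emph{multiplier} if $h=\sum_jf_j(z)\tilde f_j(w)$ with $\sum_j\|f_j\|_\infty\|\tilde f_j\|_\infty<\infty$. Multiplying a kernel by $h$ increases the trace norm by at most the value of this sum. A function analytic in the polydisc $|s|,|s'|\le2r$ is a multiplier on $(0,r)^2$, with sum at most $4\sup|h|$.

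Let $z=te^{-s}$ and $w=\bar te^{-s'}$ with $0<s,s'<r$. By \eqref{local} and Proposition \ref{kummer}(1), we have $\omega(z)Y(z)=R(s)v(s)$ and $\hat\omega(w)w^nY(1/w)=R(-s')\hat v(s')$, where
\[
v=\begin{bmatrix}t^nn^{-\beta-\eta}\psi(ns)/g_-(s)\\ -n^{\gamma}\psi^*(ns)/g_+(s)\end{bmatrix},\qquad
\hat v=\begin{bmatrix}n^{-\gamma}\hat\psi^*(ns')/g_-(-s')\\ -\bar t^{\,n}n^{\beta+\eta}\hat\psi(ns')/g_+(-s')\end{bmatrix}.
\]
The functions $\psi$, $\hat\psi$, $\psi^*-\zeta^{-\gamma}$, $\hat\psi^*-\zeta^\gamma$ lie in $L^2(0,\infty)$, and $|\Re(\beta\pm\eta)|<\frac12$. Hence $v\to(0,-s^{-\gamma}/g_+(s))^T$ and $\hat v\to(s'^{\,\gamma}/g_-(-s'),0)^T$ in $L^2(0,r)$. Together with the first part of Lemma \ref{DIKlemma} this gives
\begin{equation}\label{L2conv}
\omega Y\to(0,-\omega/a_+)^T,\qquad \hat\omega(w)\,w^nY(1/w)\to\big(\hat\omega(w)/a_-(1/w),0\big)^T\qquad\text{in }L^2(\cC).
\end{equation}
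On every block other than the blocks $\cC_t\times\cC_{\bar t}$, the function $1/(1-zw)$ is a multiplier. By \eqref{CD} and \eqref{L2conv}, these blocks of $K_n$ converge in trace norm to those of $K_\infty$.

Now consider $\cC_t\times\cC_{\bar t}$, where $1-zw=1-e^{-s-s'}$. Write $o(1)$ for terms that tend to zero in trace norm. The quotient $(R(s)^{-1}R(-s')-I)/(1-e^{-s-s'})$ is analytic in the polydisc and tends to zero there. Since $\det R=1$ and $v,\hat v$ are bounded in $L^2$,
\[
\omega Q_n\hat\omega=\frac{\det[v,\hat v]}{1-e^{-s-s'}}+o(1),\qquad
\det[v,\hat v]=\frac{\psi^*(ns)\hat\psi^*(ns')}{g_+(s)g_-(-s')}-\frac{\psi(ns)\hat\psi(ns')}{g_-(s)g_+(-s')} .
\]
The two denominators on the right coincide when $s+s'=0$, and $\|\psi(n\,\cdot)\|\,\|\hat\psi(n\,\cdot)\|=O(1/n)$. So the second denominator can be replaced by the first at the cost of $o(1)$. By \eqref{kforms}, the block of $K_n$ equals $h\,k_{t,n}+o(1)$, and that of $K_\infty$ equals $h\,k_{t,\infty}$, where
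\[
h(s,s')=\frac{(s+s')\,\rho(\bar te^{-s'})}{g_+(s)g_-(-s')(1-e^{-s-s'})} .
\]
By \eqref{mom}, $h-c_t=s^\epsilon h_1+s'^{\,\epsilon}h_2$ with multipliers $h_1,h_2$. Therefore the kernel $(h-c_t)\psi(xs)\hat\psi(xs')$ has trace norm at most
\[
C\big(\|s^\epsilon\psi(xs)\|\,\|\hat\psi(xs)\|+\|\psi(xs)\|\,\|s^\epsilon\hat\psi(xs)\|\big),
\]
with norms taken in $L^2((0,r),ds)$. This is $O(x^{2\Re\alpha})$ for $x\le1$ and $O(x^{-1-\epsilon})$ for $x\ge1$, so it is integrable over $(0,\infty)$. By \eqref{ktn}, $(h-c_t)k_{t,n}$ converges in trace norm to $(h-c_t)k_{t,\infty}$.
\end{proof}

\section{Local operators and RHP on two adjacent intervals}\label{secRHP}

\subsection{Wiener--Hopf symbols}

As in Widom's work on Hankel matrices \cite{W66}, we pass to a logarithmic variable. The substitution $s=re^{-y}$ identifies $L^2(\cC_t)$ unitarily with $L^2(0,\infty)\subset L^2(\R)$. Let $\cA_t$ and $\cB_t$ be the convolutions on $L^2(\R)$ with the kernels $e^{-y/2}\psi_t(e^{-y})$ and $e^{y/2}\hat\psi_t(e^y)$. Both kernels decay exponentially at $\pm\infty$. Putting $x=e^u/r$ in \eqref{ktn} gives
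\begin{equation}\label{kconv}
k_{t,n}=\chi_{(0,\infty)}\,\cA_t\,\chi_{(-\infty,L)}\,\cB_t\,\chi_{(0,\infty)},\qquad L=\ln(nr).
\end{equation}
Define
\[
\cG_t=c_t\cA_t\cB_t\quad(t\in\cT_0),\qquad \cG_t=-c_tc_{\bar t}\,\cA_t\cB_t\cA_{\bar t}\cB_{\bar t}\quad(t\in\cT_+),
\]
and let $m_t(x)$, $x\in\R$, be the Fourier symbol of $I+\cG_t$.

\begin{lemma}\label{symbol}
The function $m_t$ has no zeros. It has a continuous logarithm that decays exponentially at $\pm\infty$, and $\frac1{2\pi}\int_\R\ln m_t\,dx=\Omega_t$.
\end{lemma}

\begin{proof}
By \eqref{kforms}, $\cA_t\cB_t$ has kernel $e^{\gamma_ty}/(2\cosh\frac y2)$ and symbol $\pi/\cos\pi(\gamma_t+ix)$. Hence
\[
m_t(x)=\frac{\cos\pi w+\cos\pi\nu_t}{\cos\pi w+\cos\pi\kappa},\qquad
(w,\kappa)=\begin{cases}(\gamma_t+ix,\ \tfrac12), & t\in\cT_0,\\ (\gamma_t+\gamma_{\bar t}+2ix,\ \gamma_t-\gamma_{\bar t}), & t\in\cT_+ .\end{cases}
\]
We have $\cos\pi w+\cos\pi\nu=2\cos\frac{\pi(w+\nu)}2\cos\frac{\pi(w-\nu)}2$. Both factors have positive real part when $|\Re w|+|\Re\nu|<1$. By (A) and (C), this applies to the numerator and to the denominator on the whole strip between the line swept by $w$ and the imaginary axis. The sum of the principal logarithms of the two factors is $\mp i\pi w-\ln4$ as $\Im w\to\pm\infty$, up to an exponentially small error. This gives the required logarithm and allows us to move $w$ to the imaginary axis. Finally,
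\[
\int_\R\ln\frac{\cosh\pi y+\cos\pi\nu}{\cosh\pi y+\cos\pi\kappa}\,dy=\pi(\kappa^2-\nu^2),
\]
as one sees by differentiating in $\nu$ and using $\int_\R(\cosh\pi y+\cos\pi\nu)^{-1}dy=2\nu/\sin\pi\nu$.
\end{proof}

Lemma \ref{symbol} lets us apply two classical theorems, see \cite{GF} and \cite[Chapters 9, 10]{BS}.
\begin{itemize}
\item[(W1)] The operator $I+\chi_J\cG_t\chi_J$ is invertible for $J=(0,\infty)$ and $J=(-\infty,0)$. For $J=(0,L)$ and $L$ large it is invertible with uniformly bounded inverse.
\item[(W2)] (Kac--Akhiezer) $\det(I+\chi_{(0,L)}\cG_t\chi_{(0,L)})=e^{L\Omega_t}(E(m_t)+o(1))$. Here $E(m_t)=\exp\int_0^\infty y\,l(y)l(-y)\,dy\ne0$, and $l$ is the inverse Fourier transform of $\ln m_t$.
\end{itemize}

\subsection{The Riemann-Hilbert problem}

Fix $t\in\cT_+$. We use the subscripts $1,2$ for $t,\bar t$, and write $\nu=\nu_t$.

\begin{problem}\label{RHP}
Find a row vector $F(z)=(F_1,F_2)$ that is the Cauchy transform of a density in $L^2([-1,1])$ and satisfies
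\begin{align}
F(x_+)&=F(x_-)J_R,\quad x\in(0,1), & J_R&=\begin{bmatrix}e^{-2\pi i\gamma_1}&0\\ -2\pi ic_2e^{-i\pi\gamma_1}&1\end{bmatrix},\\
F(x_+)&=F(x_-)J_L,\quad x\in(-1,0), & J_L&=\begin{bmatrix}1&2\pi ic_1e^{i\pi\gamma_2}\\ 0&e^{2\pi i\gamma_2}\end{bmatrix}.
\end{align}
Here $x_\pm$ denotes the boundary value from above or below.
\end{problem}

\begin{remark}
For $\gamma_1=\gamma_2=0$ and $c_1=c_2=-1/(2\pi\lambda)$ these are the jumps in \cite{BBKT}, where $\lambda$ is the spectral parameter. In that case $\nu/2$ is, up to sign, their exponent $a(\lambda)$ at the common endpoint. The problem normalized by the identity matrix at infinity is solved there in hypergeometric functions. We need only the homogeneous problem, which is settled by the classical count of Fuchsian exponents.
\end{remark}

\begin{theorem}\label{vanish}
The only solution of RHP \ref{RHP} is $F=0$.
\end{theorem}

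\begin{proof}
Since the jumps are constant and the boundary values are in $L^2$, the vector $F$ continues analytically across both open intervals, and $F'$ has the same jumps as $F$. A positive loop around $z_0=1,-1,0$ multiplies $F$ on the right by $J_R$, $J_L^{-1}$, $J_R^{-1}J_L$, respectively. Put $\Sigma=\gamma_1+\gamma_2$. Using $\pi^2c_1c_2=\xi_1\xi_2$ we find
\[
\det(J_R^{-1}J_L)=e^{2\pi i\Sigma},\qquad
\operatorname{tr}(J_R^{-1}J_L)=e^{2\pi i\gamma_1}+e^{2\pi i\gamma_2}-4\xi_1\xi_2e^{i\pi\Sigma}=2e^{i\pi\Sigma}\cos\pi\nu .
\]
So the three monodromy matrices have the form $e^{2\pi i\Lambda}$, where the eigenvalues of $\Lambda$ are
\begin{equation}\label{scheme}
\{0,-\gamma_1\}\ \text{ at }z_0=1,\qquad \{0,-\gamma_2\}\ \text{ at }z_0=-1,\qquad \Big\{\frac{\Sigma+\nu}2,\frac{\Sigma-\nu}2\Big\}\ \text{ at }z_0=0 .
\end{equation}
By (A) and (C), all of them have real part in $(-\frac12,\frac12)$.

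Near $z_0$ the function $f=F(z)(z-z_0)^{-\Lambda}$ is single valued. By the Cauchy--Schwarz inequality $|F(z)|\le C|\Im z|^{-1/2}$, so the integral of $|f|$ over the circle $|z-z_0|=d$ is $O(d^{\,\epsilon})$. Hence the Laurent coefficients of $f$ with negative index vanish, and $f$ is analytic at $z_0$.

It follows that the Wronskian $W=F_1F_2'-F_2F_1'$ is $O(|z-z_0|^{\Re\operatorname{tr}\Lambda-1})$ near $z_0$. Its jumps are $\det J_R$ and $\det J_L$. Therefore
\[
z(z^2-1)\Big(1-\frac1z\Big)^{\gamma_1}\Big(1+\frac1z\Big)^{\gamma_2}W(z)
\]
has no jumps and is bounded near $0,\pm1$, so it is entire. Since $F(\infty)=0$, we have $W=O(z^{-4})$ at infinity. Thus $W\equiv0$, and $F_1,F_2$ are linearly dependent.

Suppose neither of them is identically zero. As $F_2$ has no jump on $(0,1)$ and $F_1$ has none on $(-1,0)$, the density of $F$ vanishes, which is a contradiction. If $F_2\equiv0$, then $(1-1/z)^{\gamma_1}F_1$ has no jump. Its singularities at $0$ and $1$ are removable by the estimate above, and it vanishes at infinity, so $F_1\equiv0$. The case $F_1\equiv0$ is symmetric.
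\end{proof}

\subsection{Invertibility of the local operators}

Write $\chi=\chi_{(-\infty,0)}$, and define the local operators
\begin{equation}
N_t=c_t\cA_t\chi\cB_t\quad(t\in\cT_0),\qquad
N_t=\begin{bmatrix}0&c_t\cA_t\chi\cB_t\\ c_{\bar t}\cA_{\bar t}\chi\cB_{\bar t}&0\end{bmatrix}\quad(t\in\cT_+).
\end{equation}
They describe $M_n$ at the scale $s\sim1/n$.

\begin{theorem}\label{inj}
The operator $I+N_t$ is injective if $t\in\cT_0$, if $\xi_t\xi_{\bar t}=0$, or if $(\alpha_t,\eta_t)=(\alpha_{\bar t},\eta_{\bar t})$.
\end{theorem}

\begin{proof}
Let $(I+N_t)f=0$. If $t\in\cT_0$, then $h=\chi\cB_tf$ satisfies $(I+\chi\cG_t\chi)h=0$. By (W1), $h=0$, and so $f=0$. If $t\in\cT_+$ and $\xi_t\xi_{\bar t}=0$, then $N_t$ is nilpotent.

In the remaining case put $h_1=\chi\cB_1f_2$ and $h_2=\chi\cB_2f_1$. Then $f_j=-c_j\cA_jh_j$, and
\begin{equation}\label{hsys}
h_1+c_2\chi\cB_1\cA_2h_2=0,\qquad h_2+c_1\chi\cB_2\cA_1h_1=0 .
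\end{equation}
Pass unitarily to the variable $x=e^u$, so that $h_j\in L^2(0,1)$. Use the Mellin transform $\tilde h(p)=\int_0^\infty h(x)x^{p-1}dx$ on the line $\Re p=\frac12$. It maps $L^2(0,1)$ and $L^2(1,\infty)$ onto the Hardy spaces $H^2_{\rm r}$ and $H^2_{\rm l}$ of the half-planes to the right and to the left of this line. By Proposition \ref{kummer}(4), $\cB_1\cA_2$ acts as multiplication by
\[
\widetilde{\hat\psi_1}(p)\,\widetilde{\psi_2}(1-p)=\Gamma(1-\gamma_1-p)\,\Gamma(p+\gamma_2).
\]
The other four Gamma factors cancel because $(\alpha_1,\eta_1)=(\alpha_2,\eta_2)$. The first equation in \eqref{hsys} becomes
\begin{equation}\label{mellin}
\tilde h_1+c_2\Gamma(1-\gamma_1-p)\Gamma(p+\gamma_2)\tilde h_2=G_1\in H^2_{\rm l},
\end{equation}
and the second is obtained by exchanging $1$ and $2$.

The multiplier in \eqref{mellin} decays exponentially. Hence $h_1$ and the inverse transform of $G_1$ are restrictions to half-lines of functions in the Sobolev space $H^1(\R)$ of the variable $u$. It follows that $p\tilde h_1$ is a constant plus an element of $H^2_{\rm r}$, and $(1-p)G_1$ is a constant plus an element of $H^2_{\rm l}$. The same holds with the index $2$. Since $|\Re\gamma_j|<\frac12$, Stirling's formula gives
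\[
\tilde u_j:=\frac{\Gamma(p+\gamma_j)}{\Gamma(p)}\,\tilde h_j\in H^2_{\rm r},\qquad \frac{\Gamma(1-p)}{\Gamma(1-\gamma_j-p)}\,G_j\in H^2_{\rm l}.
\]
Multiplying \eqref{mellin} by $\Gamma(1-p)/\Gamma(1-\gamma_1-p)$ and using the reflection formula, we get
\[
(\cos\pi\gamma_1+\sin\pi\gamma_1\cot\pi p)\,\tilde u_1+\frac{\pi c_2}{\sin\pi p}\,\tilde u_2\in H^2_{\rm l}.
\]
In terms of the functions $u_j\in L^2(0,1)$ this says that, for $0<x<1$,
\begin{equation}\label{SIE}
u_1(x)\cos\pi\gamma_1+\frac{\sin\pi\gamma_1}\pi\,{\rm p.v.}\!\int_0^1\frac{u_1(y)}{y-x}\,dy+c_2\int_0^1\frac{u_2(y)}{y+x}\,dy=0 .
\end{equation}
Again the same holds with $1$ and $2$ exchanged. Set
\[
F_1(z)=\frac1{2\pi i}\int_0^1\frac{u_1(y)}{y-z}\,dy,\qquad F_2(z)=\frac1{2\pi i}\int_0^1\frac{u_2(y)}{y+z}\,dy .
\]
By the Sokhotski--Plemelj formulas, the two equations \eqref{SIE} read
\begin{align*}
e^{i\pi\gamma_1}F_1(x_+)-e^{-i\pi\gamma_1}F_1(x_-)+2\pi ic_2F_2(x)&=0,\qquad x\in(0,1),\\
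e^{i\pi\gamma_2}F_2(x_-)-e^{-i\pi\gamma_2}F_2(x_+)+2\pi ic_1F_1(x)&=0,\qquad x\in(-1,0).
\end{align*}
Thus $F$ solves RHP \ref{RHP}. By Theorem \ref{vanish}, $u_j=0$. Hence $h_j=0$ and $f=0$.
\end{proof}

\section{Large $n$ asymptotics of $D_n(a,b)$}\label{secAsymp}

\subsection{Separation of the two ends}

We compare $I+K_n$ with an operator whose determinant is known, and then separate the contributions of $y=0$ and $y=L$. This device goes back to Widom \cite{W76}; see also \cite{BS}. All operators now act on $L^2(\cC^\circ)\oplus\bigoplus_{t\in\cT}L^2(\R)$, with $K_n$ and $M_n$ extended by zero. Let $\tau_L$ be translation by $L$ in each copy of $L^2(\R)$ and the identity on $L^2(\cC^\circ)$.

Put $W_t=I+\chi_{(0,L)}\cG_t\chi_{(0,L)}$. Let $S_L$ be the block diagonal operator that equals the identity on $L^2(\cC^\circ)$, equals $W_t$ for $t\in\cT_0$, and equals
\begin{equation}\label{SL}
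\begin{bmatrix}I&c_tk_{t,n}\\0&I\end{bmatrix}\begin{bmatrix}W_t&0\\0&I\end{bmatrix}\begin{bmatrix}I&0\\c_{\bar t}k_{\bar t,n}&I\end{bmatrix}
\end{equation}
on the pair $(t,\bar t)$, $t\in\cT_+$. The operators $k_{t,n}$ are trace class and uniformly bounded in operator norm. By (W2),
\begin{equation}\label{detS}
\det S_L=\prod_{t\in\cT_*}(nr)^{\Omega_t}\big(E(m_t)+o(1)\big).
\end{equation}
By \eqref{kconv}, $S_L$ and $\tau_{-L}S_L\tau_L$ converge strongly, to operators which we call $S_+$ and $S_-$. By (W1) these limits are invertible and $S_L^{-1}$ is uniformly bounded, so the inverses also converge strongly. Denote the blocks of $S_-$ by $S_{-,t}$, $t\in\cT_*$.

\begin{lemma}\label{ends}
The Fredholm determinants
\[
\Delta=\det\big(S_+^{-1}(I+K_\infty)\big),\qquad \Delta_t=\det\big(S_{-,t}^{-1}(I+N_t)\big)
\]
are well defined, and $\det(I+K_n)/\det S_L\to\Delta\prod_{t\in\cT_*}\Delta_t$ as $n\to\infty$.
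\end{lemma}

\begin{proof}
The only nonzero blocks of $I+M_n-S_L$ are the $(t,t)$ blocks with $t\in\cT_*$. They equal
\[
c_tk_{t,n}-\chi_{(0,L)}\cG_t\chi_{(0,L)}\quad(t\in\cT_0),\qquad -c_tc_{\bar t}k_{t,n}k_{\bar t,n}-\chi_{(0,L)}\cG_t\chi_{(0,L)}\quad(t\in\cT_+).
\]
By \eqref{kconv}, each is a constant multiple of a difference of the type in Lemma \ref{traceLemma}(2). With Theorem \ref{approx} this gives
\[
I+K_n=S_L+X+Z^0+\tau_LZ^1\tau_{-L}+o(1)
\]
in trace norm, where $Z^0,Z^1$ are trace class, block diagonal, and zero on $L^2(\cC^\circ)$. Taking strong limits before and after conjugation by $\tau_{-L}$ identifies
\[
S_++X+Z^0=I+K_\infty,\qquad S_-+Z^1=I+\bigoplus_{t\in\cT_*}N_t .
\]
Put $P=S_+^{-1}(X+Z^0)$ and $P'=S_-^{-1}Z^1$. A strongly convergent sequence multiplied on the right by a trace class operator converges in trace norm. Therefore
\[
S_L^{-1}(I+K_n)=I+P+\tau_LP'\tau_{-L}+o(1).
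\]
Translations tend weakly to zero, so $P\tau_LP'\to0$ in trace norm. The right-hand side is thus $(I+P)(I+\tau_LP'\tau_{-L})+o(1)$, and its determinant tends to $\det(I+P)\det(I+P')$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
Assume {\rm(A), (B), (C)}. Then, as $n\to\infty$,
\begin{equation}\label{mainformula}
D_n(a,b)=e^{nV_0}\,n^{\Omega}\,(E+o(1)),
\end{equation}
where
\begin{gather}
\Omega=\sum_{t\in\cT}(\alpha_t^2-\beta_t^2)+\sum_{t\in\cT_0}\Big(\frac18-\frac{\nu_t^2}2\Big)+\sum_{t\in\cT_+}\frac{(\gamma_t-\gamma_{\bar t})^2-\nu_t^2}4,\\
E=E_a\,\Delta\prod_{t\in\cT_*}r^{\Omega_t}E(m_t)\,\Delta_t .
\end{gather}
Moreover:
\begin{enumerate}
\item Suppose that for every $t\in\cT_+$ either $(\alpha_t,\eta_t)=(\alpha_{\bar t},\eta_{\bar t})$ or $\xi_t\xi_{\bar t}=0$. Then $E\ne0$ if and only if $I+K_\infty$ is invertible on $L^2(\cC)$.
\item Suppose that all $\alpha_t$ and $\eta_t$ vanish. Then $E\ne0$ if and only if $T(a)+H(b)=(a_{j-k}+b_{j+k+1})_{j,k\ge0}$ is invertible on $\ell^2$.
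\item In general, let $\mathcal U$ be the connected component containing $0$ of the set of $\varkappa\in\C$ for which $(a,\varkappa b)$ satisfies {\rm(C)}. The constant $E$ of the pair $(a,\varkappa b)$ is nonzero for all $\varkappa\in\mathcal U$ outside a discrete subset.
\end{enumerate}
\end{theorem}

\begin{proof}
Formula \eqref{mainformula} follows from \eqref{FH}, \eqref{ratio}, \eqref{detS} and Lemma \ref{ends}.

An operator of the form identity plus trace class has nonzero determinant exactly when it is injective, or equivalently invertible. So statement 1 follows from Theorem \ref{inj}.

In case 2 we have $\omega=\hat\omega=1$. The map $U:(x_j)\mapsto\sum x_jz^j$ is bounded from $\ell^2$ to $L^2(\cC)$ by the Fej\'er--Riesz inequality, and $H(b)=U^T\rho U$ by \eqref{mom}. Since $a$ is piecewise continuous with $|\Re\beta_t|<\frac12$, the operator $T(a)$ is invertible and $T_n(a)^{-1}\to T(a)^{-1}$ strongly \cite{GF,BS}. Hence $K_n\to UT(a)^{-1}U^T\rho$ strongly. Also $K_n\to K_\infty$ strongly, by Theorem \ref{approx} and \eqref{kconv}. So $K_\infty=UT(a)^{-1}U^T\rho$, and $I+K_\infty$ is invertible exactly when $I+T(a)^{-1}H(b)$ is. Statement 1 now gives statement 2.

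For statement 3, note that $X,Z^0,Z^1,S_\pm$ are polynomials in $\varkappa$, and that $S_\pm$ are invertible for $\varkappa\in\mathcal U$. The quantities $\Omega_t$ and $E(m_t)$ are holomorphic in $\mathcal U$ by their integral formulas. Thus $E$ is holomorphic in $\mathcal U$. It equals $E_a\neq0$ at $\varkappa=0$.
\end{proof}

\begin{remark}
For symbols with jumps only, a conjugate pair contributes $-\beta_t^2-\beta_{\bar t}^2+\Omega_t$ to $\Omega$. This is minus one half of the sum of the squares of the six exponents \eqref{scheme}.
\end{remark}

\subsection{Special cases}

\begin{remark}
Let $b=a$, and put $\sigma_t=\alpha_t+\beta_t$. Choose $\eta_t=(\alpha_{\bar t}-\alpha_t)/2$, so that $\lambda_t=2\alpha_t$ and $\xi_t=-\sin\pi\sigma_t$. For small parameters we get $\nu_{\pm1}=\frac12\pm\sigma_{\pm1}$, and $\nu_t=\sigma_t+\sigma_{\bar t}$ for $t\in\cT_+$. Hence
\[
\Omega_{\pm1}=-\tfrac12\sigma_{\pm1}(\sigma_{\pm1}\pm1),\qquad \Omega_t=-\sigma_t\sigma_{\bar t}\quad(t\in\cT_+).
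\]
This agrees with the exponents of \cite{BE01} for jumps and of \cite{DIK} for even symbols. The polynomial dependence on the parameters is already lost for $b=\varkappa a$ with general $\varkappa$.
\end{remark}

\begin{corollary}\label{hankel}
Let $b$ be piecewise analytic, and let $\xi_t=\frac1{2i}\big(b(te^{+i0})-b(te^{-i0})\big)$. Assume that $t\xi_t\notin(-\infty,-1]$ for $t=\pm1$ and that $\xi_t\xi_{\bar t}\notin[1,\infty)$ for $\Im t>0$. Then $\det(I+H_n(b))=n^\Omega(E+o(1))$, where
\[
\Omega=\sum_{t=\pm1}\Big(\frac18-\frac{\arccos^2(t\xi_t)}{2\pi^2}\Big)-\sum_{\Im t>0}\frac{\arccos^2(1-2\xi_t\xi_{\bar t})}{4\pi^2}
\]
with the principal branch of $\arccos$. The constant $E$ is nonzero if and only if $I+H(b)$ is invertible.
\end{corollary}

\begin{proof}
Take $a=1$ in Theorem \ref{main}. The assumptions on $\xi_t$ are exactly condition (C).
\end{proof}

For example, the generalized Hilbert matrix $H^\delta=\big(\sin\pi(1+\delta)/\pi(j+k+1+\delta)\big)$ has the piecewise analytic symbol $e^{i\vartheta}e^{i(1+\delta)(\pi-\vartheta)}$, $0<\vartheta<2\pi$. For $\delta>-\frac12$ with $\delta\notin\frac12+\mathbb Z$, the operators $I\pm H^\delta$ are invertible \cite[Proposition 2.1]{GK}. So in this range the $O(1)$ remainders in $\ln\det(I\pm H^\delta_n)$ found in \cite{Otte,GK} converge to finite limits.

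We close by showing that the restriction on the exponents $\mu$ in (B) cannot be dropped.

\begin{proposition}\label{sharp}
Let $a=|1-z|^{2\alpha}$ with $\alpha>0$, and let $H(b)=\big(1/(j+k+1)\big)$ be the Hilbert matrix. Then $n^{-C}D_n(a,b)\to\infty$ for every $C$.
\end{proposition}

\begin{proof}
Fix $M>1/\pi$, and choose $s_0\in(0,r)$ such that $Ms^{2\alpha}\le e^{-s}$ on $(0,s_0)$. Put $b'_{m+1}=M\int_0^{s_0}e^{-ms}s^{2\alpha}ds$. Since $b_{m+1}=\int_0^\infty e^{-ms}e^{-s}ds$, we have $H_n(b)\ge H_n(b')\ge0$. Also $T_n(a)>0$, so $D_n(a,b)\ge D_n(a,b')>0$.

The sequence $b'$ has the form \eqref{mom} with $\cT=\{1\}$, $\rho\ge0$ and $\xi_1=\pi M$, so Theorem \ref{main} applies to it. The operator $K_\infty$ is the product of a nonnegative operator and $\rho$, hence $I+K_\infty$ is invertible and $E\neq0$. The number $\nu_1$ is purely imaginary, with $\cosh\pi|\nu_1|=\pi M$. Thus $D_n(a,b')\sim En^{\alpha^2+1/8+|\nu_1|^2/2}$ with $E>0$, and the exponent tends to infinity with $M$.
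\end{proof}

\appendix

\section{Properties of $\varphi$ and $\psi$}\label{appKummer}

Recall that $\gamma=\beta-\eta$, $|\Re\gamma|<\frac12$ and $\Re(\alpha\pm\eta)>-\frac12$. Each statement below remains true after the substitution $(\beta,\eta)\to(-\beta,-\eta)$, which exchanges functions with and without hats.

\begin{proposition}\label{kummer}
\begin{enumerate}
\item $e^{-\zeta}\varphi(-\zeta)=\hat\varphi^*(\zeta)$ and $e^{-\zeta}\varphi^*(-\zeta)=\hat\varphi(\zeta)$.
\item As $\zeta\to+0$, both $\psi$ and $\psi^*$ are $O(\zeta^{\Re(\alpha+\eta)})$. As $\zeta\to+\infty$, we have $\psi=O(\zeta^{-1-\Re\gamma})$ and $\psi^*=\zeta^{-\gamma}(1+O(1/\zeta))$.
\item Formulas \eqref{kforms} hold.
\item For $\Re p=\frac12$,
\[
\int_0^\infty\psi(\zeta)\zeta^{p-1}d\zeta=\frac{\Gamma(p+\alpha+\eta)\,\Gamma(1+\gamma-p)}{\Gamma(1+\alpha-\eta-p)} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
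Statements 1, 2 and 4 follow from \cite[13.2.39, 13.7.2, 13.10.10]{DLMF}. Let $q=\Gamma(1+\alpha+\beta)/\Gamma(\alpha-\beta)$ and $\hat q=\Gamma(1+\alpha-\beta)/\Gamma(\alpha+\beta)$. The differentiation formulas \cite[13.3(ii)]{DLMF} give
\begin{align*}
\zeta\psi'&=(\beta+\eta-\zeta)\psi+q\psi^*, & \zeta(\psi^*)'&=-\gamma\psi^*+\hat q\psi,\\
\zeta\hat\psi'&=(-\beta-\eta-\zeta)\hat\psi+\hat q\hat\psi^*, & \zeta(\hat\psi^*)'&=\gamma\hat\psi^*+q\hat\psi .
\end{align*}
Hence
\[
\frac d{dx}\big[\psi^*(xs)\hat\psi^*(xs')-\psi(xs)\hat\psi(xs')\big]=(s+s')\,\psi(xs)\hat\psi(xs').
\]
Since $\varphi^*(0)\hat\varphi^*(0)=\varphi(0)\hat\varphi(0)$, the bracket is $O(x^{1+2\Re\alpha})$ as $x\to0$. By statement 2 it tends to $(s'/s)^\gamma$ as $x\to\infty$. Integration in $x$ proves statement 3.
\end{proof}

\section{Products of truncated convolutions}

Let $C_1,\dots,C_p$, $p\ge2$, be convolutions on $L^2(\R)$ with kernels $C_j(y)=O(e^{-2\epsilon|y|})$. For a tuple of intervals $\mathbf J=(J_0,\dots,J_p)$ put $\Pi(\mathbf J)=\chi_{J_0}C_1\chi_{J_1}\cdots C_p\chi_{J_p}$.

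\begin{lemma}\label{traceLemma}
\begin{enumerate}
\item The trace norm of $\Pi(\mathbf J)$ is at most $C\int_\R\exp\big(-\epsilon\max_j\dist(u,J_j)\big)\,du$, with $C$ independent of $\mathbf J$.
\item Let all entries of $\mathbf J$ and $\mathbf J'$ be among $\R$, $(0,\infty)$, $(-\infty,L)$, $(0,L)$, and let the entries of each tuple have intersection $(0,L)$. Then, as $L\to\infty$,
\[
\Pi(\mathbf J)-\Pi(\mathbf J')=Z^0+\tau_LZ^1\tau_{-L}+o(1)
\]
in trace norm, where $Z^0$ and $Z^1$ are trace class and independent of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $\Pi(\mathbf J)=\int_{J_1}f_u\otimes\tilde f_u\,du$. Here $f_u=\chi_{J_0}C_1(\cdot-u)$, and $\tilde f_u$ is the kernel of $C_2\chi_{J_2}\cdots C_p\chi_{J_p}$ with first argument $u$. Clearly $\|f_u\|\le Ce^{-\epsilon\dist(u,J_0)}$. The function $C_2(u-\cdot)$ has bounded norm in $L^2(e^{2\epsilon|y-u|}dy)$, and the convolutions are bounded on this space, uniformly in $u$. Hence $\|\tilde f_u\|\le Ce^{-\epsilon\dist(u,J_j)}$ for each $j\ge2$. The estimate follows.

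2. It is enough to treat the case in which all entries of $\mathbf J'$ are $(0,L)$. Replace the entries of $\mathbf J$ by $(0,L)$ one at a time. Each step changes $\Pi$ by at most two products: one with $(-\infty,0)$ in place of $J_j$, and one with $(L,\infty)$ in place of $J_j$.

In a product of the first kind, some other entry lies in $(0,\infty)$. Change every entry $(-\infty,L)$ to $\R$ and every entry $(0,L)$ to $(0,\infty)$, again one at a time. Each error is a product containing both $(-\infty,0)$ and $(L,\infty)$, so its trace norm is $O(e^{-\epsilon L/2})$ by part 1. What remains is independent of $L$. It contains both $(-\infty,0)$ and $(0,\infty)$, so it is trace class by part 1. These terms add up to $Z^0$. The products of the second kind are treated in the same way after conjugation by $\tau_{-L}$, and they give $Z^1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE01} E. L. Basor and T. Ehrhardt, \emph{Asymptotic formulas for determinants of a sum of finite Toeplitz and Hankel matrices}, Math. Nachr. 228 (2001), 5--45.

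\bibitem{BE17} E. L. Basor and T. Ehrhardt, \emph{Asymptotic formulas for determinants of a special class of Toeplitz + Hankel matrices}, Oper. Theory Adv. Appl. 259 (2017), 125--154.

\bibitem{BEV} E. L. Basor, T. Ehrhardt and J. A. Virtanen, \emph{Asymptotics of block Toeplitz determinants with piecewise continuous symbols}, Comm. Pure Appl. Math. 78 (2025).

\bibitem{BBKT} M. Bertola, E. Blackstone, A. Katsevich and A. Tovbis, \emph{Diagonalization of the finite Hilbert transform on two adjacent intervals: the Riemann-Hilbert approach}, arXiv preprint (2019).

\bibitem{BS} A. B\"ottcher and B. Silbermann, \emph{Analysis of Toeplitz Operators}, 2nd ed., Springer, 2006.

\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, \emph{Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher-Hartwig singularities}, Ann. of Math. 174 (2011), 1243--1299.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, dlmf.nist.gov.

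\bibitem{Ehr} T. Ehrhardt, \emph{A status report on the asymptotic behavior of Toeplitz determinants with Fisher-Hartwig singularities}, Oper. Theory Adv. Appl. 124 (2001), 217--241.

\bibitem{FG} E. Fedele and M. Gebert, \emph{On determinants identity minus Hankel matrix}, Bull. Lond. Math. Soc. 51 (2019), 751--764.

\bibitem{GK} M. Gebert and H. K\"uttler, \emph{Szeg\H{o}-type determinant asymptotics for generalized Hilbert matrices with edge eigenvalues}, arXiv:2609.00255.

\bibitem{GI1} R. Gharakhloo and A. Its, \emph{A Riemann-Hilbert approach to asymptotic analysis of Toeplitz+Hankel determinants}, SIGMA 16 (2020), Paper 100.

\bibitem{GI2} R. Gharakhloo and A. Its, \emph{A Riemann-Hilbert approach to asymptotic analysis of Toeplitz+Hankel determinants II}, Nonlinearity 39 (2026), 085002.

\bibitem{GF} I. Gohberg and I. A. Feldman, \emph{Convolution Equations and Projection Methods for Their Solution}, Amer. Math. Soc., 1974.

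\bibitem{Otte} P. Otte, \emph{A Szeg\H{o} limit theorem related to the Hilbert matrix}, Rocky Mountain J. Math. 54 (2024).

\bibitem{W66} H. Widom, \emph{Hankel matrices}, Trans. Amer. Math. Soc. 121 (1966), 1--35.

\bibitem{W76} H. Widom, \emph{Asymptotic behavior of block Toeplitz matrices and determinants. II}, Adv. Math. 21 (1976), 1--29.

\end{thebibliography}

\end{document}
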